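\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{a4}

\def\im{{\mbox{Im}}}
\def\ker{{\mbox{Ker}}}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE POINCAR\'E LEMMA}

\vspace{3mm}

{\Large\bf FOR TENSOR FIELDS}

\vspace{3mm}

{\Large\bf OF MIXED YOUNG SYMMETRY TYPE}

\vspace{8mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the generalized Poincar\'e lemma of
Dubois-Violette and Henneaux for the $N$-complexes of irreducible tensor
fields on $\mathbb R^D$. The homotopy operator of ordinary differential forms
is applied once to each column of the Young diagram, from right to left.
Because of the Young symmetry, integrating a column leaves the field closed
in the columns on its left, so that no correction terms arise. The potentials
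are obtained explicitly.
\end{abstract}

\section{Introduction}

The purpose of this letter is to prove, by a short and direct argument, the
main theorem of \cite{DVH1}. It states that the $N$-complex
$\Omega_N(\mathbb R^D)$ of tensor fields of mixed Young symmetry has no
generalized cohomology in the positive degrees where the Young diagram is a
rectangle with $N-1$ columns.

Dubois-Violette and Henneaux announced this theorem in \cite{DVH1}, with
homotopy formulas for two special cases. Their complete proof \cite{DVH2}
first establishes a cohomological theorem for a larger multicomplex and then
returns to irreducible tensors. Bekaert and Boulanger \cite{BB} extended the
result to arbitrary diagrams by an induction on the cells of the diagram.
Complexes of this kind had been studied earlier by Olver \cite{Olv}. They can
also be treated by the Bernstein--Gelfand--Gelfand (BGG) method \cite{CSS},
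which relies on Kostant's computation of Lie algebra cohomology; integral
operators for BGG complexes are constructed in \cite{CH}. For the case $N=3$
of linear elasticity, see also \cite{LK}.

The proof given here rests on one observation. The exterior derivative in a
column and the contraction with $x^\mu$ in a column further to the right
commute, up to the very antisymmetrization which the Young symmetry sets to
zero. A field which is closed in every column can therefore be integrated one
column at a time by the ordinary Poincar\'e formula (Lemma 3), and the theorem
follows in a few lines. No cohomology of a multicomplex, no induction on
diagrams and no auxiliary resolution is needed. Apart from the classical
formula, we only use textbook facts on Young symmetrizers, and these serve
only to write $d$ in terms of columns.

Sections 2 and 3 set up this column notation, Section 4 contains the proof,
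and Section 5 gives the resulting integral formulas.

\section{Definitions}

We fix $N\geq 2$ and put $m=N-1$. For $p=mn+r$ with $n\geq 0$ and
$0\leq r<m$, let $Y_p$ be the Young diagram with $n$ rows of $m$ cells and one
further row of $r$ cells. Its first $r$ columns have length $n+1$ and the
other $m-r$ have length $n$ (possibly zero). The diagram is called well-filled
if $r=0$. The indices of a tensor are placed in the cells row by row, so that
the index $p+1$ occupies the cell of $Y_{p+1}$ which is not in $Y_p$.

Let $E$ be the dual of $\mathbb R^D$. The Young symmetrizer $\mathbf Y_p$
symmetrizes the rows and then antisymmetrizes the columns; its image is
denoted by $E_p\subset E^{\otimes p}$. We recall the following facts
\cite[Lectures 4 and 6]{FH}.
\begin{itemize}
\item[(a)] The $GL_D$-module $E_p$ is irreducible, unless $Y_p$ has more than
$D$ rows, in which case it is zero.
\item[(b)] The equivariant linear maps $E_p\otimes E\to E_{p+1}$ form a space
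of dimension at most one (Pieri's rule for one cell).
\item[(c)] In the group algebra of the symmetric group $\mathcal S_p$, a Young
symmetrizer has nonzero square and generates a minimal two-sided ideal.
\end{itemize}

Let $\Omega^p=\Omega^p_N(\mathbb R^D)$ be the space of smooth maps
$\mathbb R^D\to E_p$, with $\Omega^p=0$ for $p<0$. The operator of
\cite{DVH1} is
\[
d=\mathbf Y_{p+1}\circ\partial:\Omega^p\to\Omega^{p+1},
\]
where the index of the partial derivative is put in the new cell. It is not
zero unless $E_{p+1}=0$.\footnote{Let $y_p$ be the unnormalized symmetrizer in
the group algebra. The product of a column permutation and a row permutation
of $Y_{p+1}$ fixes the new cell only if both factors do. Hence the part of
$y_{p+1}y_p$ supported on $\mathcal S_p$ is $y_p^2\neq 0$. The minimal ideal
generated by $y_{p+1}$ acts faithfully on $E^{\otimes(p+1)}$ if
$E_{p+1}\neq0$, so $\mathbf Y_{p+1}$ does not vanish on $E_p\otimes E$.}
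One has $d^N=0$ (this will be recovered below), and for $1\leq k\leq N-1$ one
sets
\[
H^p_{(k)}=\ker(d^k:\Omega^p\to\Omega^{p+k})\,/\,d^{N-k}(\Omega^{p+k-N}).
\]

As in \cite{DVH2}, \cite{dMH}, we regard each column as a differential form.
A multiform is a smooth map $\mathbb R^D\to(\wedge E)^{\otimes m}$, the $i$-th
factor being called the $i$-th column. Let $\theta_i^\mu$ be the left exterior
product with $dx^\mu$, and $\iota_{i\mu}$ the interior product with
$\partial_\mu$, in the $i$-th column. Our tensor product is the ordinary one,
so operators acting in different columns commute, and permutations of the
columns carry no signs. We put
\[
d_i=\theta_i^\mu\partial_\mu,\qquad
B_{ij}=\theta_i^\mu\iota_{j\mu}\quad(i<j).
\]
One has $d_i^2=0$, $d_id_j=d_jd_i$, and $\sigma d_i=d_{\sigma(i)}\sigma$ for
any permutation $\sigma$ of the columns.

For $v\in E$ and $\alpha=a_1\wedge\dots\wedge a_n$ with $a_l\in E$
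($\alpha=1$ if $n=0$), consider the tensor
\begin{equation}
F_r(v,\alpha)=(v\wedge\alpha)^{\otimes r}\otimes\alpha^{\otimes(m-r)},
\qquad 0\leq r\leq m.
\label{flag}
\end{equation}
Up to a nonzero factor, it is the image under $\mathbf Y_{mn+r}$ of the tensor
product having $a_l$ in each cell of row $l$ and $v$ in each cell of row
$n+1$. The span of these tensors is $GL_D$-invariant, so by (a) {\sl the
tensors (\ref{flag}) span $E_{mn+r}$}. Two familiar properties of any
$T\in\Omega^p$ follow. First, $T$ is invariant under permutations of columns
of equal length. Second, it obeys the cyclic identities
\begin{equation}
B_{ij}T=0\qquad(i<j).
\label{cyc}
\end{equation}
Indeed, $B_{ij}$ moves the one-form factors of column $j$ of (\ref{flag}), one
at a time, into column $i$, which already contains each of them.

\section{The $N$-complexes in terms of columns}

Let $\mathbf P_q$ be the average over all permutations of the first $q$
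columns.

\begin{lemma}
On $\Omega^{mn+r}$, $0\leq r<m$, the operator $d$ is a nonzero constant
multiple of $\mathbf P_{r+1}d_{r+1}$.
\end{lemma}

\noindent{\bf Proof.}
Put $p=mn+r$. For a smooth function $f$ with gradient $\partial f$, the
Leibniz rule gives
\[
\mathbf P_{r+1}d_{r+1}\bigl(fF_r(v,\alpha)\bigr)
=\frac1{r+1}\,\frac{d}{dt}F_{r+1}(v+t\,\partial f,\alpha)\Big|_{t=0},
\]
and the right-hand side takes its values in $E_{p+1}$. Thus
$\mathbf P_{r+1}d_{r+1}$, like $d$, is $\partial$ followed by an equivariant
map $E_p\otimes E\to E_{p+1}$. This map is onto, as one sees by taking
$\partial f=v$. The lemma follows from (b). $\square$

\medskip

Multiplying $d$ by a nonzero constant in each degree changes neither the
kernels nor the images of its powers. From now on we therefore take
$d=\mathbf P_{r+1}d_{r+1}$ on $\Omega^{mn+r}$.

\begin{lemma}
For $\omega\in\Omega^{mn}$, $0\leq k\leq m$, and for $T\in\Omega^{mn+r}$,
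$0\leq r<m$, one has
\begin{equation}
d^k\omega=d_1\cdots d_k\,\omega,\qquad
d^mT=\binom mr^{-1}d_1\cdots d_m\,T.
\label{powers}
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Since $d_{q+1}$ commutes with $\mathbf P_q$ and
$\mathbf P_{q+1}\mathbf P_q=\mathbf P_{q+1}$, one has
$d^{\,q-r}T=\mathbf P_q\,d_{r+1}\cdots d_q\,T$ for $r\leq q\leq m$. This gives
the first formula, because $d_1\cdots d_k\,\omega$ is already symmetric in the
first $k$ columns. Applying that formula to the well-filled field $d^{m-r}T$,
we get
\[
d^mT=d_1\cdots d_r\,\mathbf P_m\,d_{r+1}\cdots d_m\,T
=\frac1{m!}\sum_{\sigma\in\mathcal S_m}
d_1\cdots d_r\,d_{\sigma(r+1)}\cdots d_{\sigma(m)}\,\sigma T .
\]
By $d_i^2=0$, only the $r!\,(m-r)!$ permutations preserving
$\{r+1,\dots,m\}$ contribute, and these fix $T$. $\square$

\medskip

In particular $d^mT$ is annihilated by every $d_i$, whence $d^N=0$.

\section{Generalized Poincar\'e lemma}

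We can now prove the theorem of \cite{DVH1}.

\begin{theorem}
Let $N\geq2$ and $1\leq k\leq N-1$. Then $H^{(N-1)n}_{(k)}=0$ for every
$n\geq1$, and $H^0_{(k)}$ consists of the real polynomials on $\mathbb R^D$ of
degree at most $k-1$.
\end{theorem}

The assertion in degree zero is read off from (\ref{powers}): the components
of $d^kf$ are the partial derivatives of order $k$ of $f$, and there are no
fields of negative degree.

For the other degrees we use the classical homotopy operator in the $j$-th
column. If the multiform $\psi$ has degree $c\geq1$ in this column, set
\[
(K_j\psi)(x)=x^\mu\iota_{j\mu}\int_0^1dt\;t^{c-1}\psi(tx).
\]
The usual homotopy formula for differential forms \cite[Theorem 4-11]{Spi},
the other columns being spectators, reads
\begin{equation}
d_jK_j\psi+K_jd_j\psi=\psi .
\label{hom}
\end{equation}
For $i<j$, the derivative in $d_i$ acts either on the factor $x^\mu$ or on
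$\psi(tx)$, so that
\begin{equation}
(d_iK_j\psi)(x)=\int_0^1dt\;t^{c-1}(B_{ij}\psi)(tx)
+x^\mu\iota_{j\mu}\int_0^1dt\;t^{c}\,(d_i\psi)(tx).
\label{key}
\end{equation}

\begin{lemma}
Let $p\geq m$ and let $\phi\in\Omega^p$ satisfy $d_i\phi=0$ for
$i=1,\dots,m$. Then $K_1\cdots K_m\phi$ belongs to $\Omega^{p-m}$, and
\[
\phi=d_1\cdots d_m\,K_1\cdots K_m\,\phi .
\]
\end{lemma}

\noindent{\bf Proof.}
No column of $\phi$ is empty, so we may set $\psi_m=\phi$ and
$\psi_{j-1}=K_j\psi_j$ for $j=m,\dots,1$. For $i<j$, the operator $B_{ij}$ has
constant coefficients and does not act on the columns $j+1,\dots,m$. It thus
commutes with $K_{j+1},\dots,K_m$, and (\ref{cyc}) gives $B_{ij}\psi_j=0$.

We claim that $d_i\psi_j=0$ for all $i\leq j$. For $j=m$ this is the
hypothesis. If it holds for $j$, both terms of (\ref{key}) vanish for
$\psi=\psi_j$ and $i<j$, so it holds for $j-1$. In particular $d_j\psi_j=0$,
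and (\ref{hom}) gives $\psi_j=d_j\psi_{j-1}$. Hence
$\phi=d_m\cdots d_1\psi_0$.

It remains to check the symmetry type of $\psi_0$. The tensor $\psi_0(x)$ is
obtained by contracting with $x$ every column of an element of $E_p$, namely
of a weighted integral of the values $\phi(tx)$. It is therefore enough to
contract every column of (\ref{flag}), with $n\geq 1$ and $r<m$. If all the
$a_l(x)$ vanish, the result is zero. Otherwise, say $a_1(x)\neq0$. Subtracting
multiples of $a_1$ from $a_2,\dots,a_n,v$ does not change (\ref{flag}), so we
may assume that these one-forms vanish on $x$. The result is then
$(-1)^ra_1(x)^mF_r(v,a_2\wedge\dots\wedge a_n)\in E_{p-m}$. $\square$

\medskip

\noindent{\bf Proof of Theorem 1.}
Fix $n\geq1$. We show by induction on $k=0,\dots,m$ that any
$\omega\in\Omega^{mn}$ with $d^k\omega=0$ lies in $\im(d^{N-k})$. For $k=0$
there is nothing to prove. Let $k\geq1$ and put
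\[
\phi=d^{k-1}\omega=d_1\cdots d_{k-1}\,\omega .
\]
For $i<k$ one has $d_i\phi=0$ because $d_i^2=0$. One also has
$d_k\phi=d^k\omega=0$. Since $\omega$ is symmetric in all its columns,
exchanging the columns $k$ and $i$ in this equation gives $d_i\phi=0$ for
$i>k$. By Lemma 3 and (\ref{powers}), $\phi=d^m\eta$ for some
$\eta\in\Omega^{m(n-1)+k-1}$. As $m=(k-1)+(N-k)$, this means that
\[
d^{k-1}\bigl(\omega-d^{N-k}\eta\bigr)=0 .
\]
By the induction hypothesis $\omega-d^{N-k}\eta=d^{N-k+1}\eta'$ for some
$\eta'$, and so $\omega=d^{N-k}(\eta+d\eta')$. $\square$

\medskip

The proof applies unchanged on any open set which is star-shaped with respect
to the origin.

Let us indicate what is borrowed. The last induction is the standard chase
along $H_{(k-1)}\to H_{(k)}\to H_{(1)}$, a piece of the exact hexagon of
\cite{DV}. That a field closed in every column has a potential is known from
\cite{DVH2}, \cite{BB}. Contraction with $x^\mu$ is the method proposed in
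\cite{DVH1}, and separate homotopy operators for the two factors of a biform
are used, for another purpose, in \cite{CMPSZ}. What we believe to be new is
the proof of Lemma 3 by means of (\ref{key}), and the reduction of the whole
theorem to this lemma.

\section{Homotopy formulas and higher spin gauge fields}

Nothing in this section is needed for Theorem 1. We only make the potentials
explicit.

Let $\phi\in\Omega^{mn+r}$ with $n\geq1$ and $0\leq r<m$, let $c_j$ be the
length of its $j$-th column, and let $\iota_x$ denote the contraction of all
$m$ columns with $x$. By definition,
\[
(K_1\cdots K_m\phi)(x)=\iota_x\int_{[0,1]^m}
\Bigl(\prod_{j=1}^m t_j^{\,c_j+m-j-1}dt_j\Bigr)\,\phi(t_1\cdots t_m\,x).
\]
The numbers $c_j+m-j$ are the integers from $n$ to $n+m$ other than $n+m-r$.
The $s$-th moment of the variable $t=t_1\cdots t_m$ is therefore
\[
\frac{s+n+m-r}{(s+n)(s+n+1)\cdots(s+n+m)}
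=\frac1{m!}\int_0^1dt\;t^{s+n-1}(1-t)^{m-1}(m-r+rt).
\]
A measure on $[0,1]$ is determined by its moments. Hence the operator
$G=\binom mrK_1\cdots K_m$, which satisfies $d^mG\phi=\phi$ under the
hypothesis of Lemma 3, is given by a single integral:
\begin{equation}
(G\phi)(x)=\frac1{r!\,(m-r)!}\int_0^1dt\;
t^{n-1}(1-t)^{m-1}(m-r+rt)\;\iota_x\phi(tx).
\label{single}
\end{equation}
Given $\omega\in\Omega^{mn}$ with $d^k\omega=0$, set $\omega_k=\omega$ and,
for $j=k,\dots,1$,
\[
\eta_j=G\,d^{j-1}\omega_j,\qquad \omega_{j-1}=\omega_j-d^{N-j}\eta_j .
\]
The proof of Theorem 1 shows that $\omega_0=0$, that is,
$\omega=d^{N-k}\bigl(\sum_{j=1}^kd^{k-j}\eta_j\bigr)$.

For a gauge field of spin $S$ one takes $N=S+1$. The generalized curvatures of
de Wit and Freedman \cite{dWF} then lie in $\Omega^{2S}$, and their Bianchi
identity is $dR=0$. Formula (\ref{single}) with $n=2$, $r=0$ shows that any
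solution of this identity is $R=d_1\cdots d_S\,h$, where
\[
h_{\alpha_1\dots\alpha_S}(x)=\frac1{(S-1)!}\int_0^1dt\;t\,(1-t)^{S-1}\,
x^{\lambda_1}\cdots x^{\lambda_S}\,
R_{\lambda_1\alpha_1\,\dots\,\lambda_S\alpha_S}(tx)
\]
and each pair $\lambda_i\alpha_i$ is a column. For $S=1$ this is the
electromagnetic potential in the radial gauge, and for $S=2$ it is formula (5)
of \cite{DVH1}.

\end{document}
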